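# Optimal super-resolution of Rayleigh-regular signals in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgenshtern and Candès showed that a linear program recovers a nonnegative signal of Rayleigh regularity $(3.74r,r)$ with noise amplification at most $(CrS)^{2r}$, where $S$ is the super-resolution factor. We replace $3.74r$ by $2\kappa r$ for any $\kappa>1$, and give a polynomial-time estimator with amplification $O_\kappa(r^8(\beta_\kappa S+6)^{2r-1})$ for an explicit $\beta_\kappa\in(4/\pi,2e/\pi)$. The threshold $\kappa=1$, the exponent $2r-1$ and the base $\beta_\kappa$ are all optimal. The linear program itself has exponent exactly $2r$. We also attain the exponent $2r-1$ in polynomial time for complex signals and in every dimension.

## 1. Introduction

### 1.1 Setting

Let $f$ and $N>2f$ be positive integers, and let $S=N/(2f)$. Signals are functions on $\mathbb Z_N^D$. We write $|s|$ for the maximum norm, taken with wrap-around on $\mathbb Z_N^D$. Let $Q$ be the orthogonal projection onto the frequencies $|\xi|\le f$. We observe
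$$y=Qx+z,$$
where the noise $z$ is arbitrary.

Fix $\kappa>0$ and an integer $r\ge1$, and put $L=2\kappa rS$. A set is *$L$-separated* if distinct points are at distance at least $L$. It is *regular* if it is a disjoint union of $r$ such sets. Let $\mathcal R_r$ be the class of complex signals with regular support, and $\mathcal R_r^+$ the nonnegative ones.

These are the classes $\mathcal R_D(2\kappa r,r)$ and $\mathcal R_D^+(2\kappa r,r)$ of [1], except that we allow distance exactly $L$. Our lower bounds do not use this freedom.

The *noise amplification factor* (NAF) of an estimator is the least $K$ such that $\|\hat x-x\|_1\le K\|z\|_1$ for all $x\in\mathcal R_r^+$ and all $z$.

### 1.2 Previous results

Morgenshtern and Candès [1] study the linear program
$$\min_{\hat x\ge0}\|y-Q\hat x\|_1.\tag{CVX}$$
For $D=1$, $\kappa=1.87$ and $f\ge128r$, they prove $\mathrm{NAF}\le(CrS)^{2r}$. They note that [5] lowers $1.87$ to $1.26$. For $D=2$, $\kappa=2.38$ and $f\ge512r$, they prove $\mathrm{NAF}\le C_rS^{2r}$.

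Their lower bound, stated for a triangular spectrum, has exponent $2r-1$, and they leave the gap open. Following Donoho [3], they also ask for a feasible and stable algorithm for complex signals with $\kappa=2$ and $r>1$. The case $r=1$ is solved in [4], with exponent $2$. Morgenshtern [2] extends the exponent $2r$ to arbitrarily fine grids, and lists the best $\kappa$ and the best dependence on $r$ as open.

Without regard to computation, the exponent $2r-1$ is known in $\ell_2$ for sparse and for clustered signals [6, 7, 8], also in higher dimensions [9]. Li [10] and Chen, Lin and Zhang [11] bound the relevant singular values under local hypotheses, at densities a constant factor below critical. Generalized Ingham inequalities [12] reach the critical density, without sharp constants. Exponential rates for a single contiguous block of spikes are studied in [13, 14].

Among efficient methods, Prony's method [15] and ESPRIT [16] attain optimal exponents for separated clusters. Those results assume that the number of spikes is known and that the noise is small relative to the amplitudes. Their constants depend on the total number of spikes. They therefore do not bound the NAF.

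### 1.3 New results

From now on $\kappa>\sqrt D$ and
$$f\ge\frac{2(D+4)\kappa^2}{\kappa-\sqrt D}\,r.\tag{1}$$
For the values of $\kappa$ in [1], it suffices that $f\ge41r$ when $D=1$, and $f\ge71r$ when $D=2$. Constants $C,c>0$ depend only on $\kappa$ and $D$. Put
$$\gamma(\kappa)=\frac{(\kappa+1)^{(\kappa+1)/2}}{2(\kappa-1)^{(\kappa-1)/2}},\qquad \beta=\beta_\kappa=\frac{2e\kappa}{\pi\gamma(\kappa)},\qquad B=\beta S+6 .$$
We have $\gamma(1+)=1$ and $(\log\gamma)'=\frac12\log\frac{\kappa+1}{\kappa-1}>1/\kappa$. Hence $\gamma(\kappa)\ge\kappa$, and $\beta_\kappa$ decreases from $2e/\pi$ to its limit $4/\pi$.

**Theorem 1.** Let $D=1$, $\kappa>1$ and $1\le p\le\infty$.

(a) There is a polynomial-time estimator such that, for all $x\in\mathcal R_r^+$ and all $z$,
$$\|\hat x-x\|_p\le Cr^8B^{2r-1}S^{1-1/p}\|z\|_p .$$

(b) There is a polynomial-time estimator such that, for all complex $x\in\mathcal R_r$ and all $z$,
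$$\|\hat x-x\|_p\le Cr^4(2B)^{2r-1}S^{1-1/p}\|z\|_p .$$

(c) For $x\in\mathcal R_r^+$, every solution of (CVX) satisfies $\|\hat x-x\|_1\le Cr^6B^{2r}\|z\|_1$.

(d) For $x,x'\in\mathcal R_r$, we have $\|x-x'\|_1\le Cr^2B^{2r-1}\|Q(x-x')\|_1$.

**Theorem 2.** Let $D\ge2$, $\kappa>\sqrt D$ and $1\le p\le\infty$. There is a polynomial-time estimator such that, for all complex $x\in\mathcal R_r$ and all $z$,
$$\|\hat x-x\|_p\le(Cr)^{2r}S^{2r-1}S^{D(1-1/p)}\|z\|_p .$$

The estimators use $r$ and $\kappa$, but not $p$, the noise level or the number of spikes. For each grid point they compute one singular value decomposition and at most two linear programs. The sizes of these are polynomial in $N^D$ and independent of $r$. This is what we mean by polynomial time; we do not analyze rounding errors.

**Theorem 3.** Consider any estimator, and let $k=2r-1$. If the estimator is (CVX), or recovers every signal in $\mathcal R_{r+1}^+$ exactly from noiseless data, one may take $k=2r$ instead.

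(a) In every dimension, $\mathrm{NAF}\ge(24\kappa r)^{-D/2}(2S/\pi)^k$.

(b) If $D=1$, $f\ge\kappa(r+1)^2$ and $N\ge N_0(f,r,\kappa)$, then $\mathrm{NAF}\ge c\,r^{-1/2}(\beta S)^k$.

In the regime of Theorem 3(b), up to powers of $r$, the best possible NAF is therefore $(\beta S)^{2r-1}$, and it is attained in polynomial time. The NAF of (CVX) is $(\beta S)^{2r}$. The extra factor $S$ in [1] is thus the exact cost of not knowing $r$. For $\kappa<1$, even noiseless recovery can fail (Section 6).

Theorem 1(b) answers the question about complex signals. In two dimensions, Theorem 2 lowers the exponent in [1], removes positivity, and replaces $4.76r$ by $2.83r$.

We do not settle the endpoint $\kappa=1$, the factor $2^{2r-1}$ in Theorem 1(b), or the best threshold and constant for $D\ge2$.

### 1.4 Sources of the methods

Dividing the bandwidth among the separated subsets is the idea of [1]. In one dimension we apply it to subharmonic weights, and pass to entire functions only once, by the $\bar\partial$ method (compare [19]). This avoids losing a constant factor for each subset.

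Our estimator is a thresholded version of the APES filter [17], with a norm constraint in the spirit of [18]. For positive signals we combine it with bounds of Chebyshev–Markov type. These use adjacent pairs of zeros, as in Gale's evenness condition. The lower bounds refine the finite-difference examples of [1, 3].

## 2. Localized interpolation

A *polynomial of degree at most $n$* is a linear combination of the functions $e^{2\pi i\xi\cdot s/N}$ with $\xi\in\mathbb Z^D$ and $|\xi|\le n$. Write $\langle q,y\rangle=\sum_sq(s)y(s)$. Then
$$\langle q,y\rangle=\langle q,x\rangle+\langle q,z\rangle\qquad(\deg q\le f).\tag{2}$$
Put
$$\omega(s)=(1+|s|/L)^{-D-1},\qquad\theta=\frac{L}{\pi\gamma(\kappa)}=\frac{r\beta S}{e},\qquad\eta=\frac{\kappa-\sqrt D}{2}.$$
By (1), $N/L=f/(\kappa r)\ge\max\{10,(D+4)/\eta\}$. If $|s|\le N/2$ and $0\ne n\in\mathbb Z^D$, then $1+|s+nN|/L\ge|n|(1+|s|/L)/3$. Hence, for $s\in\mathbb Z_N^D$,
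$$\sum_{u\in\mathbb Z^D,\ u\equiv s}(1+|u|/L)^{-D-1}\le C\omega(s).\tag{3}$$

**Proposition 4.** Let $m\in\{r,2r\}$. Let $A\subset\mathbb Z_N^D$ be a disjoint union of $L$-separated sets $A_1,\dots,A_m$, and let $t\notin A$. Put $d_i=\operatorname{dist}(t,A_i)\in[1,\infty]$, ordered increasingly, and
$$\Pi=\prod_{i=1}^m(2+\theta/d_i).$$
There is a polynomial $g$ of degree strictly less than $mf/(2r)$ with
$$g(t)=1,\qquad g|_A=0,\qquad|g(s)|\le\Gamma\,\Pi\,\omega(s-t).$$
Here $\Gamma=Cr$ if $D=1$, and $\Gamma=C^r$ if $D\ge2$.

We need three lemmas. The first produces the sharp base $\beta$.

**Lemma 5.** Let $\lambda>1$, and let $\Lambda\subset\mathbb R$ be $\pi$-separated with $\delta=\operatorname{dist}(0,\Lambda)>0$. There is a subharmonic function $u_\Lambda$ on $\mathbb C$, equal to $\log|w-b|+O(1)$ near each $b\in\Lambda$, such that
$$u_\Lambda(w)\le\lambda|\operatorname{Im}w|,\qquad e^{-u_\Lambda(0)}\le2+\frac1{\gamma(\lambda)\delta}.$$

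*Proof.* Write $w=\sigma+i\tau$, and let $\Omega=\{0<\sigma<\pi/2,\ \tau>0\}$. On $\Omega$, $\sin w$ lies in the open first quadrant, so $\sin^{-2}w-\lambda^2$ lies in the lower half-plane. Let
$$\Phi(w)=\sqrt{\sin^{-2}w-\lambda^2}$$
be the root in the fourth quadrant. It is holomorphic on $\Omega$, continuous on $\overline\Omega\setminus\{0\}$, and equal to $1/w+O(|w|)$ near $0$.

Set $u(w)=\operatorname{Re}\int_{\pi/2}^w\Phi$. Then $u_\sigma-iu_\tau=\Phi$, so $u_\sigma,u_\tau\ge0$. On both vertical sides of $\Omega$, $\Phi$ is imaginary, so $u_\sigma=0$ there. On the right side,
$$v(\tau):=u(\pi/2+i\tau)=\int_0^\tau\sqrt{\lambda^2-\cosh^{-2}s}\,ds .$$
Thus $v$ is convex, and $u\le v(\tau)\le\lambda\tau$ on $\overline\Omega$. Define
$$u_\Lambda(\sigma+i\tau)=u\big(\min\{\operatorname{dist}(\sigma,\Lambda),\pi/2\}+i|\tau|\big).$$

The lines $\sigma=b$ and $\sigma=b\pm\pi/2$, for $b\in\Lambda$, cut the upper half-plane into strips. On each strip $u_\Lambda$ is harmonic or equals the convex function $v(\tau)$. It is $C^1$ across these lines, because $u_\sigma=0$ on them. Across $\mathbb R\setminus\Lambda$ it is continuous, and its $\tau$-derivative jumps by $2u_\tau\ge0$. Its distributional Laplacian is therefore nonnegative on $\mathbb C\setminus\Lambda$. Near $b\in\Lambda$ it equals $\log|w-b|+O(1)$. Hence it is subharmonic on $\mathbb C$.

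It remains to bound $u$ on $(0,\pi/2]$. Let $\sigma_0=\arcsin(1/\lambda)$. On $[\sigma_0,\pi/2]$, $\Phi$ is imaginary, so $u=0$. On $(0,\sigma_0]$ we have $u'=R/\sin\sigma$, where $R=\sqrt{1-\lambda^2\sin^2\sigma}$. Differentiation and evaluation at $\sigma_0$ verify that
$$u(\sigma)=\log\frac{\sin\sigma}{\cos\sigma+R}+\lambda\log(\lambda\cos\sigma+R)-\frac{\lambda-1}2\log(\lambda^2-1).$$
So $u(\sigma)-\log\sigma\to\log\gamma(\lambda)$ as $\sigma\to0$. Also
$$u'(\sigma)\ge\sqrt{(\sigma^{-2}-\lambda^2)_+}\ge\sigma^{-1}-\lambda^2\sigma .$$
We have $\lambda\sigma_0\le\pi/2$, and $e^{s^2/2}\le1+2s$ on $[0,\pi/2]$ by convexity. Integrating and using $\gamma(\lambda)\ge\lambda$ gives
$$e^{-u(\sigma)}\le\frac{e^{\lambda^2\sigma^2/2}}{\gamma(\lambda)\sigma}\le\frac{1+2\lambda\sigma}{\gamma(\lambda)\sigma}\le2+\frac1{\gamma(\lambda)\sigma}.\qquad\blacksquare$$

The next lemma is standard.

**Lemma 6.** If $W$ is subharmonic on $\mathbb C$ and $W(0)>-\infty$, there is an entire $F$ with $F(0)=1$ and
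$$\int_{\mathbb C}|F|^2e^{-W}(1+|w|^2)^{-3}\le Ce^{-W(0)},$$
where $C$ is absolute.

*Proof.* The Ohsawa–Takegoshi theorem [20] gives a holomorphic $F_0$ on the unit disc with $F_0(0)=1$ and $\int_{|w|<1}|F_0|^2e^{-W}\le Ce^{-W(0)}$, with $C$ absolute. Fix a smooth cutoff $\chi$ supported in the disc and equal to $1$ for $|w|\le1/2$. Put $H=F_0\,\bar\partial\chi/w$. Hörmander's theorem [21, Theorem 4.4.2] gives $V$ with $\bar\partial V=H$ and
$$\int|V|^2e^{-W}(1+|w|^2)^{-2}\le\int|H|^2e^{-W}.$$
The function $V$ is holomorphic near $0$. Take $F=\chi F_0-wV$. ∎

For a function on $\mathbb R^D$, *spectrum* means the support of its Fourier transform, with characters $e^{i\zeta\cdot w}$.

**Lemma 7.** Let $\Lambda\subset\mathbb R^D$ be $\pi$-separated with $\delta=\operatorname{dist}(0,\Lambda)>0$. There is $F$ with spectrum in $\{|\zeta|\le\kappa-\eta\}$ such that $F(0)=1$, $F|_\Lambda=0$ and $\|F\|_\infty\le C(1+1/\delta)$.

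*Proof.* We use Ingham's argument and a variant of Haraux's method for adding a point; see [22]. Let $\mu=\sqrt D+\eta/2$. Let $\phi(w)=\prod_j\cos w_j$ on $[-\pi/2,\pi/2]^D$, and $\phi=0$ elsewhere. Put
$$\psi=\mu^2\phi*\phi+\sum_j\partial_j\phi*\partial_j\phi .$$
This continuous function vanishes for $|w|\ge\pi$, and $\psi(0)=(\mu^2-D)\|\phi\|_2^2>0$. Its transform $(\mu^2-\|\zeta\|_2^2)\hat\phi^2$ is integrable, bounded above, and nonpositive for $|\zeta|>\mu$. So, for finitely supported $(c_b)$,
$$\psi(0)\sum_{b\in\Lambda}|c_b|^2=\sum_{b,b'}c_b\overline{c_{b'}}\psi(b-b')\le C\int_{|\zeta|\le\mu}\Big|\sum_bc_be^{ib\cdot\zeta}\Big|^2d\zeta .$$
By duality, every $a\in\ell_2(\Lambda)$ is the restriction of a function with spectrum in $\{|\zeta|\le\mu\}$ whose $L^2$ norm, and hence supremum norm, is at most $C\|a\|_2$.

Let $\chi(s)=\frac2\eta\int_0^{\eta/2}e^{i\zeta s}d\zeta$. Then $|\chi(s)|\le C/(1+|s|)$ and $|1-\chi(s)|\ge c\min(1,|s|)$. The function $X(w)=\prod_j\chi(w_j)$ satisfies $\sum_{b\in\Lambda}|X(b)|^2\le C$.

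For each $b\in\Lambda$ choose $j(b)$ with $|b_{j(b)}|=|b|$. Let $H_j$ interpolate $X(b)/(1-\chi(b_j))$ at the points with $j(b)=j$, and $0$ at the other points of $\Lambda$. Then $\|H_j\|_\infty\le C(1+1/\delta)$. Since $\mu+\eta/2=\kappa-\eta$, we may take
$$F(w)=X(w)-\sum_j(1-\chi(w_j))H_j(w).\qquad\blacksquare$$

*Proof of Proposition 4.* Take $t=0$. Put $\lambda=\kappa-\eta/r$ and $\Lambda_i=\frac\pi L(A_i+N\mathbb Z^D)$. The set $\Lambda_i$ is $\pi$-separated and lies at distance $\pi d_i/L$ from $0$. We first construct $F$ with spectrum in $\{|\zeta|\le m\lambda\}$, vanishing on every $\Lambda_i$, such that
$$F(0)=1,\qquad|F(w)|\le\Gamma\,\Pi\,(1+|w|)^3\quad(w\in\mathbb R^D).\tag{4}$$

For $D\ge2$, multiply the functions given by Lemma 7.

For $D=1$, apply Lemma 6 to $W=2\sum_iu_{\Lambda_i}$. The weight $e^{-W}$ is not integrable near any point of any $\Lambda_i$, so $F$ vanishes at these points. Since $W\le2m\lambda|\operatorname{Im}w|$, the mean value inequality on discs of radius $1/m$ gives
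$$|F(w)|\le Cm\,e^{-W(0)/2}(1+|w|)^3e^{m\lambda|\operatorname{Im}w|}.$$
The Paley–Wiener–Schwartz theorem gives the claim about the spectrum. Since $\log\gamma$ is Lipschitz on $[\kappa-\eta,\kappa]$, Lemma 5 gives
$$e^{-W(0)/2}\le(\gamma(\kappa)/\gamma(\lambda))^m\,\Pi\le C\Pi .$$
This proves (4).

Now let $n=\lfloor\eta N/((D+4)L)\rfloor$. Then $n\ge1$, so $n\ge cN/L$. Put
$$G(s)=F(\pi s/L)\prod_{j=1}^D\left(\frac{\sin(\pi ns_j/N)}{\pi ns_j/N}\right)^{D+4}.$$
Then $G(0)=1$, and $G$ vanishes on $A+N\mathbb Z^D$ and on $N\mathbb Z^D\setminus\{0\}$. Also $|G(s)|\le C\Gamma\Pi(1+|s|/L)^{-D-1}$. The transform of $G$ is continuous and supported in the cube of half-width
$$\frac{\pi(m\lambda+\eta)}L\le\frac{\pi m\kappa}L=\frac{2\pi}N\cdot\frac{mf}{2r}.$$
By Poisson summation, $g(s)=\sum_{u\in\mathbb Z^D}G(s+Nu)$ is a polynomial of degree less than $mf/(2r)$. It has the required values, and (3) gives the bound. ∎

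### The size of $\Pi$ in one dimension

Let $D=1$. For $0\le k\le m$ and $\sigma>0$,
$$\prod_{i=1}^k\Big(2+\frac\theta{\sigma i}\Big)\le\frac{m^k}{k!}\Big(2+\frac\theta{\sigma m}\Big)^k\le e^{m-k}\Big(2e+\frac{r\beta S}{\sigma m}\Big)^k.\tag{5}$$
The sets $A_i$ are disjoint, so $d_i\ge i/2$. A factor of $\Pi$ with $d_i\ge L/2$ is at most $3$.

Call a point *near* $t$ if its distance from $t$ is less than $L/2$. An $L$-separated set has at most one near point.

**Lemma 8.** Let $m=r$, and suppose $A$ has at most $r-j$ points near $t$, where $j\in\{0,1,2\}$. Then $\Pi\le C(2B)^{r-j}$. If no two of these near points are adjacent, then also
$$\Pi\le CrB^{r-j}\qquad\text{and}\qquad\Pi\le e(2+\theta/d_1)B^{r-1}.$$

*Proof.* The last $j$ factors are at most $3$. The first bound follows from (5) with $\sigma=1/2$.

Suppose no two near points are adjacent. If $d_i<L/2$, then $[t-d_i,t+d_i]$ contains $i$ pairwise nonadjacent points, so $d_i\ge i-1$. Otherwise $d_i\ge L/2>r$. Thus $d_i\ge i-1$ for all $i$. Apply (5) with $\sigma=1$ to the factors after the first, and use $2+\theta/d_1\le rB$. ∎

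*Proof of Theorem 1(d).* The support of $h=x-x'$ is a disjoint union of $2r$ sets that are $L$-separated. For $t\in\operatorname{supp}h$, let $g_t$ be given by Proposition 4 with $m=2r$ and $A=\operatorname{supp}h\setminus\{t\}$. Here $d_{2r}\ge L$, so (5) with $\sigma=1/2$ gives $\Pi\le3eB^{2r-1}$. Therefore
$$|h(t)|=|\langle g_t,Qh\rangle|\le CrB^{2r-1}\sum_s\omega(s-t)|Qh(s)| .$$
Sum over $t$, using $\sum_{t\in\operatorname{supp}h}\omega(s-t)\le Cr$. ∎

## 3. The estimator for complex signals

Let $T=\operatorname{supp}x$. A half-band polynomial that isolates $t$ from the rest of $T$ can be chosen of size about $S^{r-1}$ if $t\in T$, and about $S^r$ otherwise. We fit a filter of the smaller size to the data, and return zero when the fit is poor. The error is then governed by the product of the two sizes.

### 3.1 Estimating one entry

Let $\mathcal P$ be the space of polynomials of degree at most $f/2$. For a grid point $t$, define
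$$\|g\|_t^2=S^{-D}\sum_s\frac{|g(s)|^2}{\omega(s-t)},\qquad\nu(t)=\sum_s\omega(s-t)|z(s)| .$$
If $|g|\le\omega(\cdot-t)$, then $\|g\|_t\le Cr^{D/2}$. In the other direction, we claim
$$|g(s)|^2\le C_0\,\omega(s-t)\|g\|_t^2\qquad(g\in\mathcal P).\tag{6}$$

To prove this, fix a Schwartz function $\Psi$ whose transform is $1$ on $\{|\zeta|\le\pi\}$ and $0$ outside $\{|\zeta|\le2\pi\}$. By Poisson summation,
$$g(s)=\sum_{u\in\mathbb Z^D}(2S)^{-D}\Psi(u/2S)\,g(s-u).$$
Cauchy–Schwarz, the inequality $2S\le L$ and (3) give
$$|g(s)|^2\le CS^{-D}\sum_{u\in\mathbb Z_N^D}\omega(s-u)|g(u)|^2 .$$
Since $\omega(s-u)\omega(u-t)\le\omega(s-t)$, (6) follows. Consequently
$$|\langle g\varphi,z\rangle|\le C_0\|g\|_t\|\varphi\|_t\,\nu(t)\qquad(g,\varphi\in\mathcal P).\tag{7}$$

Fix parameters $K_0\le K_1$. For $\varphi\in\mathcal P$ and $\alpha\in\mathbb C$, define
$$\rho(\varphi,\alpha)=\max_{g\in\mathcal P,\ \|g\|_t\le1}|\langle g\varphi,y\rangle-\alpha g(t)| .$$
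Let $\rho^*$ be the minimum of $\rho$ subject to $\varphi(t)=1$ and $\|\varphi\|_t\le K_0$. In each application these constraints are feasible, by Proposition 4 with $A=\emptyset$. Compute a pair $(\varphi,\alpha)$ with
$$\varphi(t)=1,\qquad\|\varphi\|_t\le3K_0,\qquad\rho:=\rho(\varphi,\alpha)\le2\rho^*,\tag{8}$$
and set
$$x^\sharp(t)=\begin{cases}\alpha,&|\alpha|>2K_1\rho,\\0,&\text{otherwise.}\end{cases}$$

**Lemma 9.** Suppose there is $g_t\in\mathcal P$ with $g_t(t)=1$ and $g_t=0$ on $T\setminus\{t\}$. Suppose that $\|g_t\|_t\le K_0$ if $t\in T$, and $\|g_t\|_t\le K_1$ if $t\notin T$. Then
$$|x^\sharp(t)-x(t)|\le9C_0K_0K_1\nu(t).$$

*Proof.* Put $\varepsilon=C_0K_0K_1\nu(t)$. By (2), $\langle g_t\varphi,y\rangle=x(t)+\langle g_t\varphi,z\rangle$. So (7) gives
$$|\alpha-x(t)|\le K_1\rho+3\varepsilon .$$

If $t\notin T$ and $x^\sharp(t)\ne0$, this gives $|\alpha|\le|\alpha|/2+3\varepsilon$. Hence $|\alpha|\le6\varepsilon$.

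If $t\in T$, the pair $(g_t,x(t))$ is feasible for $\rho^*$. For every $g\in\mathcal P$,
$$\langle gg_t,y\rangle-x(t)g(t)=\langle gg_t,z\rangle .$$
Thus $\rho^*\le C_0K_0\nu(t)$, and so $K_1\rho\le2\varepsilon$. It follows that $|\alpha-x(t)|\le5\varepsilon$ and $|x^\sharp(t)-\alpha|\le4\varepsilon$. ∎

### 3.2 Computing the pair (8)

Choose a basis $(\phi_j)$ of $\mathcal P$ that is orthonormal for $\|\cdot\|_t$. In coordinates,
$$\rho(\varphi,\alpha)=\|H\varphi-\alpha v\|_2,\qquad H_{jl}=\langle\phi_j\phi_l,y\rangle,\quad v_j=\phi_j(t).$$
Minimizing over $\alpha$ projects orthogonally to $v$. Write $\varphi=\varphi_0+u$, where $\varphi_0$ has least norm subject to $\varphi_0(t)=1$, and $u(t)=0$. Then $u\perp\varphi_0$ and $\|\varphi_0\|_t\le K_0$. The residual takes the form $\|\mathsf Au-b\|$, and $\rho^*=\|\mathsf Au^*-b\|$ for some $u^*$ with $\|u^*\|\le K_0$.

Let $\mathsf A=\sum_j\sigma_ja_jw_j^*$ be a singular value decomposition with $\sigma_1\ge\sigma_2\ge\dots>0$. Put
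$$u=\sum_j\vartheta_j\sigma_j^{-1}(a_j^*b)w_j .$$
Raise $\vartheta_1,\vartheta_2,\dots$ in turn from $0$ to $1$, and stop if $\|u\|$ reaches $2K_0$. If it never does, $u$ is an unconstrained minimizer, and (8) holds.

Otherwise let $l$ be the stopping index. Write $b=\mathsf Au^*+b'$, so that $\|b'\|=\rho^*$. Then $2K_0=\|u\|\le K_0+\rho^*/\sigma_l$, so $\sigma_lK_0\le\rho^*$. Therefore
$$\|b-\mathsf Au\|=\Big\|\Big(I-\sum_j\vartheta_ja_ja_j^*\Big)(\mathsf Au^*+b')\Big\|\le\sigma_lK_0+\rho^*\le2\rho^* ,$$
and (8) holds again.

### 3.3 Pruning

Cut $\mathbb Z_N$ into arcs of $\lceil L\rceil$ points, one of which may be shorter. A *cell* is a product of $D$ such arcs. A cell contains at most $r$ points of a regular set. For a cell $I$, put $\omega_I(s)=\max_{t\in I}\omega(s-t)$. Then
$$\sum_I\omega_I(s)\le C,\qquad\sum_s\omega_I(s)\le CL^D.\tag{9}$$

**Lemma 10.** Suppose $x\in\mathcal R_r$ and $|\tilde x(t)-x(t)|\le K\nu(t)$ for all $t$. Obtain $\hat x$ by keeping, in each cell, the $r$ entries of $\tilde x$ of largest modulus and setting the rest to zero. Then
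$$\|\hat x-x\|_p\le Cr^DKS^{D(1-1/p)}\|z\|_p .$$

*Proof.* Let $E_I=\max_I|\tilde x-x|$, so that $E_I\le K\sum_s\omega_I(s)|z(s)|$. If $t\in T\cap I$ is discarded, some retained point of $I$ lies outside $T$. Hence $|\tilde x(t)|\le E_I$ and $|x(t)|\le2E_I$.

So on $I$ the vector $\hat x-x$ has at most $2r$ nonzero entries, each of modulus at most $2E_I$. By (9) and Schur's test, $\|(E_I)\|_p\le CKL^{D(1-1/p)}\|z\|_p$. Multiply by $2(2r)^{1/p}$ and use $L=2\kappa rS$. ∎

*Proof of Theorems 1(b) and 2.* Apply Proposition 4 with $m=r$ and $A=T\setminus\{t\}$. If $t\in T$, then $d_r\ge L$.

For $D=1$, Lemma 8 shows that the hypothesis of Lemma 9 holds at every $t$ with
$$K_j=Cr^{3/2}(2B)^{r-1+j}\qquad(j=0,1).$$
For $D\ge2$, each factor of $\Pi$ is at most $CrS$, and the last is at most $3$ when $t\in T$. So the hypothesis holds with $K_j=(Cr)^rS^{r-1+j}$.

In both cases, apply Lemma 10 to $\tilde x=x^\sharp$. ∎

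## 4. Positive signals

In this section $D=1$.

**Lemma 11.** Let $T'$ be regular and $t\notin T'$. There is a real polynomial $q$ of degree at most $f-1$, with $q(t)=1$ and $q|_{T'}=0$, such that on the grid
$$0\le q(s)\le Cr^3B^{2r-2}\Big(2+\frac\theta{\operatorname{dist}(t,T')}\Big)^2\omega(s-t)^2.\tag{10}$$
Suppose also that $j\in\{1,2\}$, and that every set of pairwise nonadjacent points of $T'$ near $t$ has at most $r-j$ elements. Then
$$q(s)\le Cr^5B^{2r-2j}\omega(s-t)^2.\tag{11}$$

*Proof.* Take $t=0$. Scan $T'\cap(0,L/2)$ from left to right. On meeting an uncovered point $a$, select it, and declare $a$ and $a'=a+1$ covered. Treat $T'\cap(-L/2,0)$ symmetrically, with $a'=a-1$. The set $A_0$ of selected points has at most $r$ elements, no two adjacent.

Let $A$ consist of $A_0$ and the points of $T'$ that are not near $0$. Let $g$ be given by Proposition 4 with $m=r$. Put
$$q_0(s)=|g(s)|^2\prod_{a\in A_0}R_a(s),\qquad R_a(s)=\frac{\sin(\pi(s-a')/N)}{\sin(\pi(s-a)/N)}.$$
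The polynomial $|g|^2$ has degree at most $f-1$, and a zero of order at least two at each $a\in A_0$. In the variable $e^{2\pi is/N}$, each $R_a$ is a quotient of linear factors, and moves one zero from $a$ to $a'$. So $q_0$ is a real polynomial of degree at most $f-1$ that vanishes on $T'$.

At a grid point $s\ne a$, the two sines in $R_a$ do not have opposite signs. Also $R_a(s)=\cos\frac\pi N\mp\sin\frac\pi N\cot\frac{\pi(s-a)}N$. Hence
$$0\le R_a(s)\le1+1/|s-a| .$$
For $s\notin A_0$, the $i$-th smallest of the distances $|s-a|$ is at least $\max(1,i-1)$. So $\prod_aR_a(s)\le2r$, and $0\le q_0\le Cr^3\Pi^2\omega^2$ on the grid.

Finally, $R_a(0)\ge1$ because $|a|+1\le N/2$. Take $q=q_0/q_0(0)$ and apply Lemma 8. ∎

*Proof of Theorem 1(c).* Let $h=\hat x-x$. Optimality gives $\|Qh\|_1\le2\|z\|_1$. As in [1], the set $T'=\{h<0\}$ lies in $\operatorname{supp}x$, so it is regular.

Let $q=\sum_{t\notin T'}q_t$, with $q_t$ from Lemma 11. Then $q=0$ on $T'$ and $q\ge1$ elsewhere on the grid. Therefore
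$$\|h\|_1\le\langle2q-1,h\rangle=\langle2q-1,Qh\rangle\le2\|2q-1\|_\infty\|z\|_1 .$$
A cell $I$ contains at most $2(r+1)$ points at any given positive distance from $T'$. Hence
$$\sum_{t\in I\setminus T'}\Big(2+\frac\theta{\operatorname{dist}(t,T')}\Big)^2\le C(L+r\theta^2)\le Cr^3B^2 .$$
By (9) and (10), $\|q\|_\infty\le Cr^6B^{2r}$ on the grid. ∎

*Proof of Theorem 1(a).* By taking real parts, we may assume that $y$ and $z$ are real. Let $T=\operatorname{supp}x$. For a sufficiently large $C$, put
$$K_0=Cr^{5/2}B^{r-1},\qquad K_1=Cr^{5/2}B^r,\qquad K_2=Cr^7B^{2r-2}.$$
At each $t$, compute $x^\sharp(t)$ with parameters $K_0,K_1$. Also solve two linear programs over real polynomials $q$ of degree at most $f$, with constraints at all grid points $s$:
$$U(t)=\min\{\langle q,y\rangle:\ \mathbf 1_{s=t}\le q(s)\le K_2\omega(s-t)\},$$
$$V(t)=\max\{\langle q,y\rangle:\ -K_2\omega(s-t)\le q(s)\le\mathbf 1_{s=t}\}.$$
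The first is feasible by (11) with $T'=\emptyset$ and $j=1$. The second admits $q=0$. Since $x\ge0$, (2) gives
$$U(t)\ge x(t)-K_2\nu(t),\qquad V(t)\le x(t)+K_2\nu(t).\tag{12}$$

Let $\tilde x(t)$ be the median of $V(t)$, $\operatorname{Re}x^\sharp(t)$ and $U(t)$. We claim that
$$|\tilde x(t)-x(t)|\le Cr^7B^{2r-1}\nu(t).\tag{13}$$
Lemma 10 then finishes the proof.

*Case 1: no two points of $T$ near $t$ are adjacent.* Apply Proposition 4 and the second bound of Lemma 8 to $A=T\setminus\{t\}$. They show that the hypothesis of Lemma 9 holds. So $x^\sharp(t)$ is within $Cr^5B^{2r-1}\nu(t)$ of $x(t)$. Together with (12), this bounds two of the three numbers from above and two from below. Thus (13) holds.

*Case 2: two points of $T$ near $t$ are adjacent.* We show that both $U(t)$ and $V(t)$ are within $K_2\nu(t)$ of $x(t)$, which gives (13).

The set $T'=T\setminus\{t\}$ satisfies the hypothesis of (11) with $j=1$. The resulting $q$ is feasible for $U(t)$, and $\langle q,x\rangle=x(t)$. So $U(t)\le x(t)+K_2\nu(t)$.

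If $t\notin T$, then $V(t)\ge0=x(t)$. If $t\in T$, take $T'=T\setminus\{t-1,t,t+1\}$. A pairwise nonadjacent set of near points of $T'$ omits $t$ and at least one other near point of $T$. Indeed, either a neighbor of $t$ lies in $T$, or the adjacent pair does not contain $t$. So (11) holds with $j=2$. With that $q$, put
$$q^-(s)=q(s)\Big(1-\frac{\sin^2(\pi(s-t)/N)}{\sin^2(\pi/N)}\Big).$$
This polynomial has degree at most $f$. It equals $1$ at $t$, is nonpositive at all other grid points, and vanishes on $T\setminus\{t\}$.

The second factor is at least $-|s-t|^2\ge-L^2/\omega(s-t)$. Since $L\le CrB$, we get $q^-\ge-K_2\omega(\cdot-t)$. So $q^-$ is feasible for $V(t)$, and $V(t)\ge x(t)-K_2\nu(t)$. ∎

## 5. Proof of Theorem 3

Let $\ell=\lfloor2\kappa(r+1)S\rfloor+1$ and $M=\lfloor N/\ell\rfloor$. Since $\ell\le3L$ and $N\ge10L$,
$$\frac f{6\kappa r}\le M<\frac f{\kappa(r+1)}.$$
Let $b$ be the indicator of $\{\lfloor jN/M\rfloor:0\le j<M\}\subset\mathbb Z_N$. The gaps of this set are at least $\ell$, and $\ell>k$.

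For real $c_0,\dots,c_k$ with $(-1)^jc_j>0$, put
$$h(s)=\Big(\sum_{j=0}^kc_j\,b(s_1-j)\Big)b(s_2)\cdots b(s_D).$$
Its negative part $h_-$ lies in $\mathcal R_r^+$. Its positive part $h_+$ lies in $\mathcal R_r^+$ if $k=2r-1$, and in $\mathcal R_{r+1}^+$ if $k=2r$.

We may assume that the estimator maps $Qh_+$ to $h_+$. If $k=2r-1$, its NAF is otherwise infinite. If $k=2r$, only (CVX) needs an argument.

In that case, let $Z_j$ be the $j$-th coordinate projection of $\operatorname{supp}h_+$. It has at most $(r+1)M\le f$ points. A solution $x'\ge0$ of (CVX) satisfies $Qx'=Qh_+$. Pairing with $\prod_{u\in Z_j}(1-\cos(2\pi(s_j-u)/N))$ shows that $x'$ is supported on $\prod_jZ_j$. On signals with this support, $Q$ is injective, by the Vandermonde determinant. So $x'=h_+$.

The data $Qh_+$ also arise from $x=h_-$ and $z=Qh$. Write $\hat h(\xi)=\sum_sh(s)e^{-2\pi i\xi\cdot s/N}$. Cauchy–Schwarz and Parseval give
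$$\mathrm{NAF}\ge\frac{\|h\|_1}{\|Qh\|_1}\ge\|h\|_1\Big(\sum_{|\xi|\le f}|\hat h(\xi)|^2\Big)^{-1/2}.\tag{14}$$

**Part (a).** Take $c_j=(-1)^j\binom kj$, so that $\|h\|_1=2^kM^D$. The large sieve [23] gives
$$\sum_{|\xi|\le f}|\hat b(\xi)|^2\le(2f+1+N/\ell)M\le4fM .$$
Also $|1-e^{-2\pi i\xi/N}|\le\pi/S$ for $|\xi|\le f$. So (14) gives $\mathrm{NAF}\ge(2S/\pi)^k(M/4f)^{D/2}$, which proves (a).

**Part (b).** Fix $f$ and $r$, and let $N\to\infty$. For large $N$,
$$M=\Big\lceil\frac f{\kappa(r+1)}\Big\rceil-1\ge r,\qquad\text{so}\qquad\kappa(r+1)<\frac fM\le\kappa(r+3).$$
Put $J=\lfloor f/M\rfloor$ and $n=2J+1$. Then $k<n\le\kappa(k+8)$.

Let $P$ be the monic discrete Chebyshev polynomial of degree $k$ on $\{-J,\dots,J\}$. This algebraic polynomial has the parity of $k$, and by [24, §2.8],
$$\|P\|^2:=\sum_{|j|\le J}P(j)^2=\frac{\prod_{l=-k}^k(n+l)}{(2k+1)\binom{2k}k^2}.$$
The denominator is at least $16^k/2$. The numerator is at most
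$$C\prod_{l=-k}^k(\kappa k+l)\le Ck\exp\int_{-k}^k\log(\kappa k+s)\,ds=Ck\Big(\frac{2\gamma(\kappa)k}e\Big)^{2k}.$$
Hence $\|P\|\le C\sqrt k\,\big(\gamma(\kappa)k/(2e)\big)^k$.

Define the operator $E$ by $(Ev)(s)=\frac N{2\pi M}(v(s)-v(s-1))$, and take $h=i^kP(-iE)\,b$. By parity, $h$ is real. Its coefficients are
$$c_j=\Big(\frac N{2\pi M}\Big)^k\Big((-1)^j\binom kj+o(1)\Big).$$
They alternate in sign for large $N$, and $\|h\|_1=(1+o(1))M\big(N/(\pi M)\big)^k$.

For fixed $\xi$, the multiplier of $-iE$ tends to $\xi/M$. Also $\hat b(\xi)$ tends to $M$ if $M$ divides $\xi$, and to $0$ otherwise. So the sum in (14) tends to $M^2\|P\|^2$. Since $N/M\ge\kappa kS$, for large $N$ we obtain
$$\mathrm{NAF}\ge\frac c{\sqrt k}\Big(\frac{\kappa kS}\pi\cdot\frac{2e}{\gamma(\kappa)k}\Big)^k=\frac c{\sqrt k}(\beta S)^k.\qquad\blacksquare$$

## 6. Two remarks

**The threshold in one dimension.** As noted in [1], recovery fails for $\kappa<1$. For an example, choose $f$ with $r\mid f+1$ and $f/(f+1)>\kappa$, and let $2(f+1)$ divide $N$. The indicator of $f+1$ equally spaced points lies in $\mathcal R_r^+$. So does its shift by one, and the two signals have the same image under $Q$.

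**Triangular spectrum.** Our estimators use the data only through (2). For $1/2\le\alpha<1$ with $\alpha f$ an integer, [1, §4.2] constructs a convolution $R$ whose kernel has $\ell_1$ norm at most $C(\alpha)$, such that $RQ_{\rm tri}$ is the identity on frequencies $|\xi|\le\alpha f$. Apply the estimators to $Ry$, using tensor powers of $R$ if $D\ge2$. Theorems 1(a), 1(b) and 2 then hold for the triangular model of [1], with $(f,\kappa,S)$ replaced by $(\alpha f,\alpha\kappa,S/\alpha)$ in hypotheses and conclusions, and with constants that also depend on $\alpha$.
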